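\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[square]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Adaptive Noisy Classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study discriminant analysis when the inputs carry additive errors and only the boundary of the Bayes set is assumed to be regular. Take any class of sets with regular boundaries and entropy exponent $\rho$, and errors whose characteristic function decays like $|\omega|^{-\beta}$. We show that the minimax rates are governed by the index $q=2\beta+\rho$. With margin exponent $\alpha$, the Bayes set is estimated in measure at the rate $n^{-\alpha/(2+\alpha+\alpha q)}$. The minimax excess risk is of order $n^{-(1+\alpha)/(2+\alpha+\alpha q)}$ if $q<1$ and $n^{-1/(1+q)}$ if $q>1$; at $q=1$ our bounds on it differ by a factor $\log n$. We also solve the problem left open by Loustau and Marteau for H\"older boundaries and independent error coordinates. The rates they expected are unattainable for every smoothness larger than one. For Gaussian errors we obtain the exact orders as well.

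We then construct one estimator, called ESC (Empirical Sign Checking), that adapts to the margin and to the class with no logarithmic loss, for both losses at once. It selects no bandwidth and compares no empirical risks. The rule extends to level-set clustering and to an error law known only through a sample.
\end{abstract}
{\small\paragraph{keywords:} Adaptivity, classification, deconvolution, errors-in-variables, margin assumption, minimax rates.}

\section{Introduction}

\paragraph{Motivation.}
In binary classification the object to be learned is a set, and two numbers describe how fast it can be learned. The first is the entropy exponent $\rho$ of the class containing the Bayes set. The second is the margin exponent $\alpha$, which limits the volume of the region where the two populations are hard to tell apart. For H\"older boundaries with $\rho<1$, \citet{MT99} proved that the minimax excess risk is of order $n^{-(1+\alpha)/(2+\alpha+\alpha\rho)}$. This rate is faster than $n^{-1/2}$ and requires no smoothness of the densities. Procedures that adapt to $\alpha$ and $\rho$ were given by \citet{T04}, \citet{TvdG05} and \citet{K06}, among others. They all start from an unbiased empirical risk.

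\paragraph{Noisy data.}
When one observes $Z=X+\epsilon$ in place of $X$, such an empirical risk is in general unavailable. The usual remedy is to insert a deconvolution kernel estimator into the risk. \citet{LM15} obtained minimax rates in this way for smooth densities. \citet{CL13} selected the bandwidth by comparing empirical risks (the ERC rule) in noisy clustering, and proposed discriminant analysis as a further application. Their bound loses a logarithm and their threshold contains the margin constant. They left adaptation to the margin as an open problem. The gradient rule of \citet{CL15} removes both defects for smooth risks in finite dimension.

For the original model of Mammen and Tsybakov, where only the boundary is smooth, even the non-adaptive rate has been missing. \citet{LM13} proved upper and lower bounds that differ by a power of $n$. They stated the minimax rate as an open problem, expressed the view that their lower bound is the correct one, and also asked for adaptation to the class and to the error law. The obstacle they identify is the bias. If the densities may jump, the smoothed risk has a bias proportional to the bandwidth, however smooth the boundary is.

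\paragraph{Outlines.}
This paper determines the rates, for general classes of sets, and attains them adaptively. The upper bounds avoid the bias by using signs. A set is the Bayes set when the difference of the two densities is nonnegative inside it and negative outside. This can be checked against smooth nonnegative functions supported on one side of the boundary, and for ordinary smooth errors the resulting integrals have unbiased estimators. The lower bounds use the converse fact. A change of sign in a thin strip can be concealed by corrections outside the strip that change no sign there.

Section \ref{sec:model} presents the model and the sign tests. Section \ref{sec:rates} gives the minimax rates, and Section \ref{sec:adapt} the adaptive rule. Section \ref{sec:ext} treats other observation schemes and Section \ref{sec:conc} lists what remains open. The proofs are in Sections \ref{sec:proofs} and \ref{sec:app}.

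\section{Noisy Classification}\label{sec:model}

\subsection{The problem}
We observe two samples in $\R^d$, $d\ge2$:
\[
Z_i=X_i+\epsilon_i,\qquad Z_i'=X_i'+\epsilon_i',\qquad i=1,\dots,n.
\]
All the variables on the right are independent. The $X_i$ and $X_i'$ have unknown densities $f$ and $g$, bounded by a known constant $B\ge1$. The errors have a known law $\eta$ with characteristic function $\phi$. A classifier is a Borel subset $G$ of $K=[0,1]^d$, and its risk is $R(G)=\frac12[\int_{K\setminus G}f+\int_Gg]$. Put $\nu=f-g$. The risk is minimized by the Bayes set $G^*=\{x\in K:\nu(x)\ge0\}$. As in \citet{MT99}, we use two losses:
\[
d_\Delta(G,G^*)=\vol(G\Delta G^*),\qquad d_\nu(G,G^*)=\int_{G\Delta G^*}|\nu|=2\big(R(G)-R(G^*)\big).
\]

Throughout, $|\cdot|$ is the sup-norm. Distances and closed balls $\cB(x,r)$ refer to it, and complements are taken in $\R^d$. The Fourier transform is $\cF h(\omega)=\int e^{i\omega\cdot x}h(x)dx$. Constants $c,C>0$ may change from line to line and do not depend on $n$, $f$ or $g$. Since the losses are bounded, we may take $n$ large.

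A \emph{class} is a family of nonempty Borel subsets of $K$. For two such sets, $\delta(G,G')$ is the larger of the Hausdorff distance between $G$ and $G'$ and that between their complements. Thus $\dist(\cdot,G)$ and $\dist(\cdot,G^c)$ change by at most $\delta(G,G')$ when $G$ is replaced by $G'$. The tube of radius $r$ around the boundary is
\[
\partial_rG=\{x:\dist(x,G)\le r\text{ and }\dist(x,G^c)\le r\}.
\]
For $P\ge1$, let $\cS_P$ be the class of all $G$ with $\vol(K\cap\partial_rG)\le Pr$ for every $r>0$.

\subsection{The noisy sign tests}\label{sec:tests}
A \emph{dictionary} is a countable class $\cD$ with integer code lengths $\ell(U)\ge1$ such that $\sum_{U\in\cD}e^{-\ell(U)}\le1$. Put $w_k=2^{-k}$ and $J=\lceil\log_2n\rceil$. Let $\chi_{k,N}$ be the density of the average of $N$ independent uniform points of $\cB(0,w_k)$. For two sets $U,V$, define the depth
\[
D_{U,V}(x)=\min\{\dist(x,U^c),\dist(x,V)\}.
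\]
It is $1$-Lipschitz and vanishes outside $U\setminus V$.

A \emph{test} is indexed by a scale $1\le k\le J$, an order $1\le N\le n$, and two sets $U,V\in\cD$ of code length at most $n$. It consists of
\begin{equation}\label{eq:test}
A=\{3w_k\le D_{U,V}\le12w_k\},\qquad\psi=\ind_A*\chi_{k,N},\qquad\ell_\psi=\ell(U)+\ell(V)+4\log n .
\end{equation}
There are finitely many tests. Each satisfies $0\le\psi\le1$ and $\int\psi=\vol(A)$, and vanishes outside $K$.

For $h\in L^2(\R^d)$ write $\tilde h(x)=\E h(x+\epsilon_1)$, so that $\cF\tilde h=\phi(-\,\cdot)\cF h$. The \emph{radius} of a test is
\begin{equation}\label{eq:radius}
r(\psi)=B\|\tilde h-\psi\|_1+\|h\|_2\sqrt{8B\ell_\psi/n},
\end{equation}
where $h$ is a deterministic function that brings the right side within a factor $2$ of its infimum. We estimate $\int\psi\nu$ by a truncated mean in the manner of \citet{C12}:
\begin{equation}\label{eq:catoni}
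\hat\nu(\psi)=\frac1{n\mu}\sum_{i=1}^n\Lambda\big(\mu\,[h(Z_i)-h(Z_i')]\big),\qquad\mu=\frac{\sqrt{\ell_\psi/(2Bn)}}{\|h\|_2}.
\end{equation}
Here $\Lambda(x)=\operatorname{sign}(x)\log(1+|x|+x^2/2)$, and $\hat\nu(\psi)=0$ if $h=0$.

Nonnegative test functions at many scales are a known tool for qualitative inference. They were used by \citet{DS01}, and in inverse problems by \citet{SMD13} and \citet{PWM18}. Those tests are local bumps. Ours follow the whole length of two candidate boundaries, which lets the entropy of the class determine the rate. Indexing tests by pairs from a weighted net is borrowed from \citet{B06}.

\section{Minimax rates for noisy classification}\label{sec:rates}

\subsection{Main assumptions}
We consider three types of errors. Below, $e$ ranges over $\{0,1\}^d$, the mixed derivatives $\partial^e\phi$ are assumed to be continuous, and the inequalities hold for all $\omega\in\R^d$.

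\medskip\noindent\textbf{Noise Assumption NA}$(\beta)$, $\beta\ge0$:
\[
|\phi(\omega)|\ge c(1+|\omega|)^{-\beta},\qquad|\partial^e\phi(\omega)|\le C(1+|\omega|)^{-\beta}.
\]
\noindent\textbf{Noise Assumption NA}$_\otimes(\beta_1,\dots,\beta_d)$, $\beta_v\ge0$: the same, with $\prod_v(1+|\omega_v|)^{-\beta_v}$ in place of $(1+|\omega|)^{-\beta}$.

\medskip\noindent\textbf{Noise Assumption NA}$_{\exp}(\beta)$, $\beta>0$:
\[
|\phi(\omega)|\ge c\,e^{-C|\omega|^\beta},\qquad|\partial^e\phi(\omega)|\le Ce^{-c|\omega|^\beta}.
\]
The first covers multivariate Laplace errors ($\beta=2$) and direct data ($\beta=0$). The second covers independent Laplace or Gamma coordinates, and is the setting of \citet{LM13}. The third covers Gaussian errors ($\beta=2$). Our upper bounds use only the lower bound on $|\phi|$.

\medskip\noindent\textbf{Margin Assumption MA}$(\alpha)$, $0<\alpha\le\infty$: for some $\kappa,t_0>0$,
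\[
\vol\{x\in K:|\nu(x)|\le t\}\le\kappa t^\alpha\quad\text{for all }0<t<t_0,
\]
where the right side is $0$ if $\alpha=\infty$.

\medskip\noindent\textbf{Boundary Assumption BA}$(\rho)$, $\rho>0$: there are $P,H\ge1$ such that the class $\cG$ has the following properties.
\begin{enumerate}
\item $\vol(\partial_rG\cap\cB(x,R))\le PrR^{d-1}$ for all $G\in\cG$, $x\in\R^d$ and $0<r\le R$.
\item For $0<r\le1$, $\cG$ has an $r$-net for $\delta$, contained in $\cG$, with at most $\exp(Hr^{-\rho})$ elements.
\item For all small $r$, $\cG$ has an $r$-separated subset for $d_\Delta$ with at least $\exp(r^{-\rho}/H)$ elements.
\end{enumerate}
The first property says that the boundaries are at most $(d-1)$-dimensional at every scale, and it implies $\cG\subset\cS_P$. The other two say that the entropy is of order $r^{-\rho}$.

The main example is the class $\cG(\gamma,L)$ of H\"older boundary fragments
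\[
G_b=\{(x',x_d)\in K:x_d\le b(x')\},\qquad b:[0,1]^{d-1}\to[0,1].
\]
With $\lfloor\gamma\rfloor$ the largest integer strictly below $\gamma$, we require that the derivatives of $b$ up to order $\lfloor\gamma\rfloor$ be bounded by $L$, and that those of order $\lfloor\gamma\rfloor$ be $(\gamma-\lfloor\gamma\rfloor)$-H\"older with constant $L$. For $\gamma\ge1$ this class satisfies \textbf{BA}$((d-1)/\gamma)$. The convex bodies in $K$ satisfy \textbf{BA}$((d-1)/2)$. More generally, \textbf{BA}$(\rho)$ holds for the fragments of any uniformly Lipschitz family of functions whose entropies in $L^\infty$ and $L^1$ are both of order $r^{-\rho}$. See Lemma \ref{lem:examples}.

Let $\mathcal P(\cG,\alpha)$ be the set of pairs of densities on $\R^d$, bounded by $B$, that satisfy \textbf{MA}$(\alpha)$ and $G^*\in\cG$. The minimax risks are
\[
\cR_\square=\inf_{\hat G}\sup_{(f,g)\in\mathcal P(\cG,\alpha)}\E\,d_\square(\hat G,G^*),\qquad\square\in\{\Delta,\nu\}.
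\]
In the lower bounds, $t_0$ is assumed to be smaller than a positive constant depending on the class and the noise.

\subsection{The optimal rates}
For $q>0$, the \emph{rates of index $q$} are
\begin{equation}\label{eq:rates}
\varphi_\Delta=n^{-\frac{\alpha}{2+\alpha+\alpha q}},\qquad
\varphi_\nu=\begin{cases}n^{-\frac{1+\alpha}{2+\alpha+\alpha q}}&\text{if }q<1,\\[2pt] n^{-\frac1{1+q}}&\text{if }q\ge1.\end{cases}
\end{equation}
For $\alpha=\infty$ both equal $n^{-1/(1+q)}$. We say that \emph{the problem has index $q$} if
\begin{equation}\label{eq:index}
c\varphi_\Delta\le\cR_\Delta\le C\varphi_\Delta,\qquad c\varphi_\nu\le\cR_\nu\le C\varphi_\nu\,(\log n)^{\ind\{q=1\}}.
\end{equation}

\begin{theorem}\label{th:general}
Assume \textbf{NA}$(\beta)$ and let $\cG$ be any class satisfying \textbf{BA}$(\rho)$. For every $0<\alpha\le\infty$, the problem has index $q=2\beta+\rho$.
\end{theorem}

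The errors therefore act by adding $2\beta$ to the entropy exponent. Excess risks faster than $n^{-1/2}$ are possible if and only if $2\beta+\rho<1$. Beyond this threshold, and so whenever $\beta\ge1/2$, the margin does not improve the excess risk. The least favorable densities then jump across the boundary, which \textbf{MA}$(\alpha)$ allows for every $\alpha$. The margin still determines the rate for $d_\Delta$. At $\beta=\rho=1/2$, the exponent $1/(1+q)=2/5$ agrees with the one found by \citet{CD02} for piecewise smooth images in tomography.

The next result treats the model of \citet{LM13}.

\begin{theorem}\label{th:holder}
Assume \textbf{NA}$_\otimes(\beta_1,\dots,\beta_d)$ and let $\cG=\cG(\gamma,L)$ with $\gamma,L>0$. For every $0<\alpha\le\infty$, the problem has index
\[
q=\frac{d-1}\gamma+2\beta_d+\frac2{\min(\gamma,1)}\sum_{v<d}\beta_v .
\]
\end{theorem}

Loustau and Marteau assume $\beta_v>1/2$, so that $q>1$ and Theorem \ref{th:holder} gives both rates exactly. Their bounds have the exponents $\alpha/(2+\alpha+\alpha q_\pm)$ for $d_\Delta$ and $(1+\alpha)/(2+\alpha+\alpha q_\pm)$ for $d_\nu$, where
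\[
q_-=\frac{d-1}\gamma+2\beta_d+\frac2\gamma\sum_{v<d}\beta_v,\qquad q_+=\frac{d-1}\gamma+2\Big(1+\frac1\alpha\Big)\sum_{v\le d}\beta_v .
\]
The lower bound uses $q_-$. The upper bound uses $q_+$ and requires $\gamma>d-1$.

For $\gamma>1$ their lower bound cannot be attained, for either loss. Its exponent corresponds to a horizontal boundary, whereas a tilted boundary is blurred by all $d$ coordinates of the error. For $\gamma\le1$ it is sharp for $d_\Delta$, and it is sharp for $d_\nu$ only if $\alpha=\infty$. Their upper bound is sharp only if $\alpha=\infty$. For instance, take $d=2$, Laplace coordinates, $\gamma=2$ and $\alpha=1$. The exponent for $d_\Delta$ was known to lie in $[2/39,2/19]$, and it equals $2/23$. The exponent for $d_\nu$ was known to lie in $[4/39,4/19]$, and it equals $2/19$.

\begin{theorem}\label{th:gauss}
Assume \textbf{NA}$_{\exp}(\beta)$. Let $\cG\subset\cS_P$ satisfy property 2 of \textbf{BA}$(\rho)$ and contain the boxes $[0,1]^{d-1}\times[0,b]$ for all $b$ in some open interval. Then
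\[
\cR_\nu\asymp(\log n)^{-1/\beta},\qquad
\cR_\Delta\asymp\begin{cases}(\log n)^{-1/\beta}\log\log n&\text{if }\alpha<\infty,\\(\log n)^{-1/\beta}&\text{if }\alpha=\infty.\end{cases}
\]
\end{theorem}

This applies to convex bodies and to $\cG(\gamma,L)$ with $\gamma\ge1$. For Gaussian errors and finite $\alpha$, the two rates are $1/\sqrt{\log n}$ and $\log\log n/\sqrt{\log n}$. The iterated logarithm appears because a function with only high frequencies can keep one sign over several wavelengths, provided it is small there.

\section{Adaptive Selection}\label{sec:adapt}
Call a set $G$ \emph{admissible} if no test contradicts it, that is,
\begin{equation}\label{eq:adm}
\begin{aligned}
\hat\nu(\psi)&\ge-r(\psi)&&\text{for every test vanishing outside }G,\\
\hat\nu(\psi)&\le r(\psi)&&\text{for every test vanishing on }G.
\end{aligned}
\end{equation}
The Bayes set is admissible with high probability. We measure the complexity of a set by
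\[
\ell_k(G)=\min\{\ell(U):U\in\cD,\ \delta(U,G)\le w_k\},\qquad
\theta(G)=\max_{1\le k\le J}\frac1k\log_2\frac{k\,\ell_k(G)}J ,
\]
with $\min\emptyset=\infty$. So $\theta(G)$ is the smallest exponent for which $\ell_k(G)\le(J/k)2^{k\theta}$ at all scales. The factor $J/k$ absorbs unknown constants at coarse scales and is bounded at the scales that determine the rate. The ESC rule (Empirical Sign Checking) is
\begin{equation}\label{eq:esc}
\hat G\in\arg\min\{\theta(G):G\in\cS_P\text{ admissible}\},
\end{equation}
with $\hat G=K$ if there is no such set. The minimum is attained because the $\ell_k$ are integers. Fixing one minimizer for each of the finitely many outcomes of the tests makes $\hat G$ measurable. The principle of keeping the simplest object that passes multiscale tests appears in \citet{DK01}.

A \emph{chain} is a collection of classes that is totally ordered by inclusion. A single class is a chain.

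\begin{theorem}\label{th:adapt}
Given countably many chains, there is a dictionary with the following property. Let $\cG\subset\cS_P$ be contained in a member of one of the chains, and let this member satisfy property 2 of \textbf{BA}$(\rho)$. Let $0<\alpha\le\infty$. Then, uniformly over $\mathcal P(\cG,\alpha)$:
\begin{enumerate}
\item if $|\phi(\omega)|\ge c(1+|\omega|)^{-\beta}$, the estimator \eqref{eq:esc} attains both upper bounds in \eqref{eq:index} with $q=2\beta+\rho$;
\item if $|\phi(\omega)|\ge c\,e^{-C|\omega|^\beta}$, it attains both upper bounds of Theorem \ref{th:gauss}.
\end{enumerate}
\end{theorem}

The rule uses $\eta$, the dictionary and the bounds $B$ and $P$. It does not use $\alpha$, $\kappa$, $t_0$, $\rho$ or $H$. For this problem, it provides the adaptation to the margin asked for by \citet{CL13}, and without the logarithm of their ERC bound. It is also optimal for the two losses together, although for $q>1$ and $\alpha<\infty$ they are determined at different scales.

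As an illustration, fix $L^+$ and take the chain of classes $\bigcap_{1\le\gamma'\le\gamma}\cG(\gamma',dL^+)$, $\gamma\ge1$. Its member of index $\gamma$ contains $\cG(\gamma,L^+)$. Add the class of convex bodies, and take $P=P(d,L^+)$ large. The resulting estimator attains the rates of Section \ref{sec:rates} for all $\gamma\ge1$, all $L\le L^+$ and all $\alpha$, and also those for convex sets. Any countable list of further classes in $\cS_P$ can be added at the cost of constants.

\section{ESC's extension}\label{sec:ext}
The rule \eqref{eq:esc} sees the data only through the pairs $(\hat\nu(\psi),r(\psi))$. Let now $\nu:K\to[-B,B]$ be any measurable function and $G^*=\{\nu\ge0\}$. Suppose that such pairs are available from some experiment.

\medskip\noindent\textbf{Confidence Conditions CC}$(b_k,v_k)$, with $b_k\ge0$ and $v_k\ge1$. On an event of probability at least $1-C/n$:
\begin{enumerate}
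\item $|\hat\nu(\psi)-\int\psi\nu|\le r(\psi)$ for every test;
\item for each $k\le J$ there is an order $N$ such that all tests of scale $k$ and order $N$ satisfy
\[
r(\psi)\le b_k\vol(A)+\sqrt{v_k\vol(A)\ell_\psi/n}.
\]
\end{enumerate}

\begin{theorem}\label{th:ext}
Suppose that \textbf{CC}$(0,Cw_k^{-2\beta})$ and \textbf{MA}$(\alpha)$ hold, that $G^*\in\cS_P$, and that $\ell_k(G^*)\le H2^{\rho k}$ for all $k$. Then the estimator \eqref{eq:esc} attains both upper bounds in \eqref{eq:index} with $q=2\beta+\rho$. For $q\ge1$, the bound on $d_\nu$ holds without \textbf{MA}$(\alpha)$.
\end{theorem}

In the following examples we assume $|\phi(\omega)|\ge c(1+|\omega|)^{-\beta}$.

\paragraph{Example 1: Noisy level-set clustering.}
In the sense of \citet{H75}, the clusters of $f$ at level $\tau\le B$ are the connected components of $\{f\ge\tau\}$. Take $\nu=f-\tau$. Then $d_\nu$ is the loss in excess mass \citep{P95}. With the single sample $(Z_i)$, use $h(Z_i)$ in \eqref{eq:catoni} and subtract $\tau\int\psi$. The proof of Proposition \ref{prop:radius} is unchanged, so Theorem \ref{th:ext} applies. In all our lower bounds $g$ is fixed and equals $1/2$ on $K$. They therefore also hold for this problem at the level $\tau=1/2$.

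\paragraph{Example 2: Labelled samples.}
Suppose we observe $(X_i+\epsilon_i,Y_i)$ with $Y_i=\pm1$, where $\epsilon_i$ is independent of $(X_i,Y_i)$ and $X_i$ has a density $p_X\le B$. Take $\nu(x)=p_X(x)\E[Y|X=x]$ and use $Y_ih(Z_i)$ in \eqref{eq:catoni}. Again Proposition \ref{prop:radius} is unchanged, and $d_\nu$ is the excess probability of misclassification on $K$.

\paragraph{Example 3: Unknown error law.}
Suppose that $\eta$ is unknown, has a first moment, and is observed through an independent sample of size $n$. Let $\hat\phi$ be the empirical characteristic function of this sample and $e_n=C_d\sqrt{\log n/n}$, with $C_d$ a large constant depending on $d$. Following \citet{N97}, put
\[
\Omega=\{|\omega|\le n^2:|\hat\phi(\omega)|\ge2e_n\},\qquad\cF\psi_\Omega=\ind_\Omega\cF\psi,\qquad\cF h=\cF\psi_\Omega/\hat\phi(-\,\cdot).
\]
Use this $h$ in \eqref{eq:catoni}, and replace the first term of \eqref{eq:radius} by $\sqrt{2B}\,(e_n\|h\|_2+\|\psi-\psi_\Omega\|_2)$. By Lemma \ref{lem:unknown}, Theorem \ref{th:ext} applies. The rates are thus attained with no knowledge of $\eta$ or $\beta$.

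\section{Conclusion}\label{sec:conc}
For regular boundaries, the cost of measurement errors in classification is described by the index $2\beta+\rho$, and adaptation changes only the constants. The upper bounds come from checking signs at all scales, which replaces the choice of a bandwidth.

Several questions are not answered here. At $q=1$ a factor $\log n$ separates our bounds on the excess risk. The ESC rule is a search over nets, and we make no claim about its running time. It needs a bound $P$ on the size of the boundary, and for $\gamma<1$ the version used in Theorem \ref{th:holder} depends on $\gamma$. Finally, it would be useful to know the rates when both $\nu$ and the boundary are smooth.

\section{Proofs}\label{sec:proofs}

\subsection{Basic Results}
The upper bounds rest on the first two propositions and the lower bounds on the third.

\begin{proposition}[Radius control]\label{prop:radius}
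Consider the tests of Section \ref{sec:tests}.
\begin{enumerate}
\item If $|\phi(\omega)|\ge c(1+|\omega|)^{-\beta}$, then \textbf{CC}$(0,Cw_k^{-2\beta})$ holds.
\item If $|\phi(\omega)|\ge c\,e^{-C|\omega|^\beta}$, then \textbf{CC}$(Ce^{-cw_kT},C\sqrt n)$ holds with $T=(\log n)^{1/\beta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a test and let $W_i=h(Z_i)-h(Z_i')$. The densities of $Z_i$ and $Z'_i$ are bounded by $B$, so $\E W_i^2\le4B\|h\|_2^2$. Moreover $\E W_i=\int\tilde h\nu$, which differs from $\int\psi\nu$ by at most $B\|\tilde h-\psi\|_1$. By Lemma \ref{lem:catoni}, $|\hat\nu(\psi)-\int\psi\nu|>r(\psi)$ with probability at most $2e^{-\ell_\psi}$. The sum of these probabilities is at most $2Jn\cdot n^{-4}\le1/n$. This proves the first condition. For the second, it suffices to exhibit one suitable $h$ in \eqref{eq:radius}.

\emph{Case 1.} Take $N=\lceil\beta\rceil+1$. We have
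\begin{equation}\label{eq:chi}
|\cF\chi_{k,N}(\omega)|\le\prod_{v=1}^d\min\Big\{1,\frac N{w_k|\omega_v|}\Big\}^N ,
\end{equation}
and hence $|\cF\chi_{k,N}/\phi|\le Cw_k^{-\beta}$. The function $h$ with $\cF h=\cF\psi/\phi(-\,\cdot)$ satisfies $\tilde h=\psi$. By Plancherel's theorem, $\|h\|_2^2\le Cw_k^{-2\beta}\vol(A)$.

\emph{Case 2.} Let $T'=c'T$, with $c'$ so small that $|\phi(\omega)|^{-2}\le C\sqrt n$ for $|\omega|\le T'$. Let $\varkappa$ be a probability density with first moment at most $C/T'$ and with $\cF\varkappa$ supported in $\cB(0,T')$. A normalized product of the functions $(\sin(T'x_v/4)/x_v)^4$ will do. Write $\chi_{k,N}=u^{*N}$, where $u$ is the uniform density on $\cB(0,w_k/N)$. Since $\|u-u(\cdot-y)\|_1\le dN|y|/w_k$, we have
\[
\|u-u*\varkappa\|_1\le\frac{C_0N}{w_kT'} .
\]
Choose $N=\lfloor w_kT'/(eC_0)\rfloor$, the usual integer part. If $N=0$, take $h=0$ and any order. Otherwise put $\chi'=u^{*N}-(u-u*\varkappa)^{*N}$. Then $\|\chi'-\chi_{k,N}\|_1\le e^{-N}$, so $|\cF\chi'|\le2$, and $\cF\chi'$ vanishes outside $\cB(0,T')$. The function $h$ with $\cF h=\cF\ind_A\,\cF\chi'/\phi(-\,\cdot)$ satisfies $\|\tilde h-\psi\|_1\le e^{-N}\vol(A)$ and $\|h\|_2^2\le C\sqrt n\vol(A)$.
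\end{proof}

\begin{proposition}[Layer control]\label{prop:layer}
Suppose that \textbf{CC}$(b_k,v_k)$ holds, that $G^*\in\cS_P$, and that $\ell_k(G^*)\le H2^{\rho k}$ for all $k$. Put $V_k=v_k(J/k)2^{\rho k}/n$. On the event in \textbf{CC}, there are numbers $m_k,I_k\ge0$ such that
\begin{gather}
d_\Delta(\hat G,G^*)\le\sum_{k=1}^Jm_k+\frac Cn,\qquad d_\nu(\hat G,G^*)\le\sum_{k=1}^JI_k+\frac Cn,\label{eq:sum}\\
m_k\le Cw_k,\qquad I_k\le Bm_k,\qquad I_k\le C\big(b_km_k+\sqrt{m_kV_k}\big).\label{eq:layer}
\end{gather}
Under \textbf{MA}$(\alpha)$ we have in addition
\begin{equation}\label{eq:margin}
I_k\ge c\,m_k^{1+1/\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Complexity of $\hat G$.} By the first condition in \textbf{CC}, the set $G^*$ is admissible. Since $\log_2x\le x$,
\[
\theta(\hat G)\le\theta(G^*)\le\rho+\max_{k\le J}\frac1k\log_2\frac{Hk}J\le\rho+\frac HJ .
\]
Hence $\ell_k(\hat G)\le2^H(J/k)2^{\rho k}$ for $k\le J$. As $k\le C2^{\rho k}$, we obtain
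\begin{equation}\label{eq:length}
\ell_k(\hat G)+\ell_k(G^*)+4\log n\le C(J/k)2^{\rho k}.
\end{equation}

\emph{Layers.} Let $(G,G')$ be $(\hat G,G^*)$ or $(G^*,\hat G)$, and put $D=D_{G,G'}$. A point of $G\setminus G'$ with $D\le r$ lies in $K\cap(\partial_rG\cup\partial_rG')$. Both sets belong to $\cS_P$, so
\begin{equation}\label{eq:tube}
\vol\{x\in G\setminus G':D(x)\le r\}\le2Pr .
\end{equation}
Since $D\le1$, the layers $E_k=\{5w_k<D\le10w_k\}$, $1\le k\le J$, cover $G\setminus G'$ except for a set of volume at most $10P/n$.

\emph{One test for each layer.} Choose $U,V\in\cD$ within $\delta$-distance $w_k$ of $G,G'$, with code lengths $\ell_k(G)$ and $\ell_k(G')$. Then $|D_{U,V}-D|\le w_k$ everywhere. Define $A$, $\psi$ and $\ell_\psi$ by \eqref{eq:test}, with the order $N$ given by \textbf{CC}. We have
\[
\{4w_k\le D\le11w_k\}\subset A\subset\{2w_k\le D\le13w_k\}.
\]
As $D$ is $1$-Lipschitz, $\psi=1$ on $E_k$, and $\psi=0$ outside $\{D\ge w_k\}\subset G\setminus G'$. Put $m=\int\psi=\vol(A)$ and $I=\int\psi|\nu|$. Then $\vol(E_k)\le m$ and $\int_{E_k}|\nu|\le I\le Bm$. By \eqref{eq:tube}, $m\le26Pw_k$.

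Suppose first that $\ell(U),\ell(V)\le n$, so that $\psi$ is a test. If $G=\hat G$, then $\psi$ vanishes outside $\hat G$, so $\hat\nu(\psi)\ge-r(\psi)$. Also $\nu<0$ wherever $\psi>0$. Therefore $I=-\int\psi\nu\le2r(\psi)$. If $G'=\hat G$, the second line of \eqref{eq:adm} gives in the same way $I=\int\psi\nu\le2r(\psi)$. By \textbf{CC} and \eqref{eq:length}, $I\le C(b_km+\sqrt{mV_k})$. If one of the code lengths exceeds $n$, then $V_k\ge c$ by \eqref{eq:length}, and the same bound follows from $I\le Bm$ and $m\le1$.

\emph{Margin.} For $0<t<t_0$ we have $I\ge t(m-\kappa t^\alpha)$. For finite $\alpha$ and $m>0$, the choice $t=\min\{t_0/2,(2\kappa)^{-1/\alpha}\}\,m^{1/\alpha}$ gives $I\ge cm^{1+1/\alpha}$. For $\alpha=\infty$ we have $I\ge t_0m$.

Finally, let $m_k$ and $I_k$ be the sums of $m$ and of $I$ over the two choices of $(G,G')$.
\end{proof}

We turn to the lower bounds. Put
\[
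p(x)=\prod_{v=1}^d(1+x_v^2)^{-1},\qquad\|\Psi\|_*^2=\sum_{e\in\{0,1\}^d}\|\partial^e(\phi\,\cF\Psi)\|_2^2 .
\]
Given $\nu_0:K\to[-1/4,1/4]$, set $g=1/2$ and $f_0=1/2+\nu_0$ on $K$. Extend each of them outside $K$ by the multiple of $p$ that makes it a probability density. Such heavy tails are a device of \citet{F91}. Both densities are at most $3/4$, and $f_0\ge c_0p$ for some $c_0=c_0(d)\le1/8$. Consequently, if $|\Psi|\le c_0p$ and $\int\Psi=0$, then $f_0+\Psi$ is a density bounded by $1$.

The inequality $p(x-y)\ge2^{-d}p(x)p(y)$ gives $f_0*\eta\ge cp$. We bound the Kullback--Leibler divergence by the $\chi^2$-divergence and apply Plancherel's theorem with $1/p(x)=\sum_e(x^e)^2$. This shows that the laws of the data under $(f_0+\Psi,g)$ and $(f_0,g)$ satisfy
\begin{equation}\label{eq:kl}
\mathrm{KL}\le n\int\frac{(\Psi*\eta)^2}{f_0*\eta}\le Cn\|\Psi\|_*^2 .
\end{equation}

\begin{proposition}[Concealed perturbations]\label{prop:lower}
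Let $\beta\ge0$, $\rho>0$ and $C_1\ge1$. Suppose that for every small $w$ there are sets $S,G_0\subset K$, a finite family $\cH\subset\cG$, and functions $\Psi_G$, $G\in\cH$, such that:
\begin{enumerate}
\item[(a)] $\vol(S)\le C_1w$, $\log\#\cH\ge w^{-\rho}/C_1$, the family $\cH$ is $(w/C_1)$-separated for $d_\Delta$, and $G\Delta G_0\subset S$ for all $G\in\cH$;
\item[(b)] $\Psi_G=\ind_G-\ind_{G_0}$ on $S$, $|\Psi_G|\le C_1p$, $\int\Psi_G=0$ and $\|\Psi_G\|_*^2\le C_1w^{1+2\beta}$.
\end{enumerate}
If $t_0\le a_0:=c_0/(2C_1)$, then both lower bounds in \eqref{eq:index} hold with $q=2\beta+\rho$.
\end{proposition}

\begin{proof}
Let $0<a\le a_0$ and $\sigma=2\cdot\ind_{G_0}-1$. Take $\nu_0=a\sigma$ on $S$ and $\nu_0=\sigma/4$ on $K\setminus S$, and put $f_G=f_0+2a\Psi_G$. On $S$ we have $f_G-g=a(2\cdot\ind_G-1)$. On $K\setminus S$, the function $f_G-g$ has the sign of $\sigma$ and modulus at least $1/8$. So the Bayes set of $(f_G,g)$ is $G$. For $t<t_0$,
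\[
\vol\{x\in K:|f_G-g|\le t\}\le C_1w\,\ind\{t\ge a\}.
\]
Thus \textbf{MA}$(\alpha)$ holds if $a=a_0$. It also holds if $\alpha<\infty$ and $a=(C_1w/\kappa)^{1/\alpha}$.

By \eqref{eq:kl}, the divergence of each hypothesis from $(f_0,g)$ is at most $Cna^2w^{1+2\beta}$. This is at most $\frac14\log\#\cH$ when $na^2w^{1+q}=c$ with $c$ small. For large $n$ we have $\#\cH\ge16$, and Fano's inequality shows that every procedure for identifying $G\in\cH$ errs with probability at least $1/2$ for some $G$. Apply this to the element of $\cH$ closest to an estimator $\hat G$ in the pseudo-distance $\vol(S\cap(\cdot\,\Delta\,\cdot))$. For some $G\in\cH$ we get $\E\vol(S\cap(\hat G\Delta G))\ge w/(4C_1)$. Hence
\[
\cR_\Delta\ge cw,\qquad\cR_\nu\ge caw .
\]
The choice $a=a_0$ gives $w\asymp aw\asymp n^{-1/(1+q)}$. The other choice gives $w\asymp n^{-\alpha/(2+\alpha+\alpha q)}$ and $aw\asymp n^{-(1+\alpha)/(2+\alpha+\alpha q)}$.
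\end{proof}

Below, $\mathsf D_\xi u=u-u(\cdot-\xi)$, and $M\ge1$ is a fixed integer at least as large as the noise exponents.

\subsection{Proof of Theorem \ref{th:general}}
The upper bounds follow from Theorem \ref{th:adapt}, applied to the single class $\cG$. For the lower bounds we check the assumptions of Proposition \ref{prop:lower}.

\emph{The family.} We compare global entropies, as in \citet{YB99}. Let $r=(2H^2)^{-1/\rho}w$. Then $\cG$ contains at least $\exp(2Hw^{-\rho})$ sets that are $r$-separated for $d_\Delta$, and it is covered by at most $\exp(Hw^{-\rho})$ balls of $\delta$-radius $w$. One of these balls, centered at some $G_0\in\cG$, contains a family $\cH$ of at least $\exp(Hw^{-\rho})$ of the separated sets. Put $S=K\cap\partial_wG_0$. Then $\vol(S)\le Pw$, and $G\Delta G_0\subset S$ for $G\in\cH$. This gives (a).

\emph{Room near the boundary.} Partition $\R^d$ into half-open cubes of side $w$. We claim that there is an integer $R=R(d,P,M)$ with the following property. For each cube $Q$ there is $\xi_Q\in\mathbb Z^d$ with $|\xi_Q|\le R$ such that none of the cubes $Q+jw\xi_Q$, $1\le j\le M$, meets $S$.

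Indeed, all the cubes $Q+jw\xi$ with $|\xi|\le R$ and $j\le M$ lie in one ball of radius $(MR+2)w$. A cube that meets $S$ is contained in $\partial_{2w}G_0$. By property 1 of \textbf{BA}, at most $2P(MR+2)^{d-1}$ cubes in that ball meet $S$. For fixed $j$, distinct vectors $\xi$ give distinct cubes. So at most $2MP(MR+2)^{d-1}$ vectors are excluded, and this is less than $(2R+1)^d$ for large $R$.

\emph{The perturbations.} Let $u_{G,\xi}$ be the restriction of $\ind_G-\ind_{G_0}$ to the union of the cubes with $\xi_Q=\xi$, and put
\[
\Psi_G=\sum_{|\xi|\le R}\mathsf D_{w\xi}^M\,u_{G,\xi}.
\]
All the translated terms vanish on $S$, so $\Psi_G=\ind_G-\ind_{G_0}$ there. The function $\Psi_G$ has integral zero and is bounded by $2^M(2R+1)^d$. For small $w$ it is supported in $[-1,2]^d$, so $|\Psi_G|\le Cp$. By Lemma \ref{lem:diff}, $\|\Psi_G\|_*^2\le Cw^{2\beta}\vol(S)\le Cw^{1+2\beta}$. This gives (b).\qed

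\subsection{Proof of Theorem \ref{th:holder}}\label{sec:proofholder}
Put $\rho=(d-1)/\gamma$ and $\beta=\beta_d+\sum_{v<d}\beta_v/\min(\gamma,1)$, so that $q=2\beta+\rho$.

\emph{Lower bounds.} Let $s=w^{1/\gamma}$. Consider the cells $\Gamma_j=(M+1)sj+[0,s)^{d-1}$, $j\in\mathbb Z^{d-1}$, that are contained in $[0,1]^{d-1}$. Their number $m$ is of order $w^{-\rho}$. Fix a nonzero smooth function $\zeta$ with values in $[0,1]$ and compact support in $(0,1)^{d-1}$. For $z\in\{0,1\}^m$ put
\[
b_z(x')=b^0(x')+\tau w\sum_jz_j\,\zeta\big(x'/s-(M+1)j\big).
\]
The base function $b^0$, the set $S$ and the steps $s_1,\dots,s_d$ depend on $\gamma$:
\begin{itemize}
\item if $\gamma\ge1$, take $b^0(x')=\tau(d-\sum_{v<d}x_v)$, $S=\{x\in K:0<x_d-b^0(x')\le w\}$, and $s_v=w/\tau$ for all $v$;
\item if $\gamma<1$, take $b^0=\tau$, $S=\bigcup_j\Gamma_j\times(\tau,\tau+w]$, $s_v=s$ for $v<d$, and $s_d=w$.
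\end{itemize}
For a small fixed $\tau>0$, all the sets $G_{b_z}$ belong to $\cG(\gamma,L)$, and they differ from $G_0=G_{b^0}$ only inside $S$. By the Varshamov--Gilbert bound \citep[Lemma 2.9]{T09}, there are $2^{m/8}$ vectors $z$ at mutual Hamming distance at least $m/8$. The corresponding sets form a family $\cH$ that satisfies (a).

In both cases, $S$ is disjoint from its translate by $(j_1s_1,\dots,j_ds_d)$ for every nonzero $j\in\{0,\dots,M\}^d$. In the first case the translation raises $x_d-b^0(x')$ by at least $w$. In the second it moves the cells into the gaps between them, or above them. With $\mathbf e_v$ the coordinate vectors, put
\[
\Psi_G=\mathsf D_{s_1\mathbf e_1}^M\cdots\mathsf D_{s_d\mathbf e_d}^M(\ind_G-\ind_{G_0}).
\]
This function equals $\ind_G-\ind_{G_0}$ on $S$, has integral zero, and is bounded by $Cp$. By Lemma \ref{lem:diff}, $\|\Psi_G\|_*^2\le Cw\prod_vs_v^{2\beta_v}\le Cw^{1+2\beta}$. So (b) holds and Proposition \ref{prop:lower} applies.

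\emph{Upper bounds.} If $\gamma\ge1$, then $|\phi(\omega)|\ge c(1+|\omega|)^{-\beta}$ and Theorem \ref{th:adapt} applies.

If $\gamma<1$, define distances, balls, tubes and tests with the translation-invariant metric given by $\max\{|x'|^\gamma,|x_d|\}$. Its ball of radius $w\le1$ is a box with half-sides $w^{1/\gamma},\dots,w^{1/\gamma},w$. The proofs of Proposition \ref{prop:layer}, Theorem \ref{th:ext} and Lemma \ref{lem:dict} hold verbatim for this metric. It remains to check their assumptions.

A point of $K\cap\partial_rG_b$ is within $r$ of $K^c$, or satisfies $|x_d-b(x')|\le(1+L)r$. Hence $\cG(\gamma,L)\subset\cS_P$ with $P=2(d+1+L)$. We still have $\delta(G_b,G_{b'})\le\|b-b'\|_\infty$, so property 2 of \textbf{BA}$(\rho)$ holds as in Lemma \ref{lem:examples}. In \eqref{eq:chi}, $w_k$ is replaced by $w_k^{1/\gamma}$ for $v<d$. With $N=M$ this gives $|\cF\chi_{k,N}/\phi|\le Cw_k^{-\beta}$, and the proof of Proposition \ref{prop:radius} yields \textbf{CC}$(0,Cw_k^{-2\beta})$.\qed

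\subsection{Proof of Theorem \ref{th:gauss}}
The upper bounds follow from Theorem \ref{th:adapt}. For the lower bounds let $T=C_2(\log n)^{1/\beta}$, with $C_2$ large. Let $N\ge1$ be an integer and $w=N/(4T)$. We use the classical polynomial given by the upper half of a binomial expansion:
\[
Q(y)=\operatorname{Re}\sum_{j=N}^{2N-1}\binom{2N-1}jz^j(1-z)^{2N-1-j},\qquad z=e^{iTy/N}.
\]
The sum is a polynomial in $z$ divisible by $z^N$. So all the frequencies of $Q$ have modulus at least $T$. Also $|Q|\le3^{2N-1}\le9^N$. If $|y|\le w$, then $|1-z|\le1/4$, and the binomial formula gives
\[
|1-Q(y)|\le\sum_{j<N}\binom{2N-1}j4^{-N}=\frac14 .
\]

Fix $b$ in the interval of the statement. Put $G_0=K\cap\{x_d\le b\}$, $S=K\cap\{b<x_d\le b+w\}$ and $G_1=G_0\cup S$. For small $w$, both $G_0$ and $G_1$ belong to $\cG$. Define
\[
\Psi(x)=c\,9^{-N}Q(x_d-b)\prod_{v=1}^d\Big(\frac{\sin(x_v/2)}{x_v/2}\Big)^2,
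\]
with $c=c(d)$ so small that $|\Psi|\le c_0p$. On $S$ we have $\Psi\ge2a$, where $a=c'9^{-N}$ and $c'=c'(d)>0$. The transform $\cF\Psi$ vanishes on $\{|\omega|<T-1\}$. In particular $\int\Psi=0$, and
\[
\|\Psi\|_*^2\le Ce^{-2c(T-1)^\beta}\sum_e\|x^ep\|_2^2\le n^{-2}.
\]

Take $\nu_0=1/4$ on $G_0$, $\nu_0=-\Psi/2$ on $S$, and $\nu_0=-1/4$ on $K\setminus G_1$. The pairs $(f_0,g)$ and $(f_0+\Psi,g)$ have Bayes sets $G_0$ and $G_1$. For both pairs, $|\nu|\ge a$ on $S$ and $|\nu|\ge1/8$ on $K\setminus S$. By \eqref{eq:kl} their divergence is at most $1$, so the two error probabilities of any test between them add up to at least $1/(2e)$ \citep[Lemma 2.6]{T09}. As in Proposition \ref{prop:lower}, it follows that $\cR_\Delta\ge cw$ and $\cR_\nu\ge caw$, provided that \textbf{MA}$(\alpha)$ holds.

With $N=1$ and $t_0\le c'/9$, it holds for every $\alpha$, and both risks are at least $c/T$. If $\alpha<\infty$, take for $N$ the integer part of $\log T/(2\alpha\log9)$. Then $a^\alpha\ge cT^{-1/2}$, so $w\le\kappa a^\alpha$ for large $n$ and \textbf{MA}$(\alpha)$ holds. This gives $\cR_\Delta\ge c\log T/T$.\qed

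\subsection{Proof of Theorems \ref{th:adapt} and \ref{th:ext}}
The complement of the event in \textbf{CC} contributes at most $C/n$ to the risks. This is at most a constant times each of the rates, so we work on that event.

\emph{Theorem \ref{th:ext}.} Here $b_k=0$ and $V_k=C(J/k)2^{qk}/n$. Combining \eqref{eq:layer} with \eqref{eq:margin} gives $m_k^{1+2/\alpha}\le CV_k$. Hence
\begin{equation}\label{eq:min}
m_k\le C\min\big\{w_k,\,V_k^{\frac\alpha{2+\alpha}}\big\},\qquad
I_k\le C\min\big\{w_k,\,\sqrt{w_kV_k},\,V_k^{\frac{1+\alpha}{2+\alpha}}\big\}.
\end{equation}
The first two bounds on $I_k$ do not use the margin.

If $k\le k'$ and $k'\ge cJ$, then $J/k\le C(1+k'-k)$. So for fixed $a,s>0$,
\begin{equation}\label{eq:geom}
\sum_{k\le k'}(J/k)^a2^{sk}\le C2^{sk'}.
\end{equation}
Let $k_0=\lceil J/(1+q+2/\alpha)\rceil$. Then $w_{k_0}\asymp\varphi_\Delta$ and $2^{qk_0}/n\asymp w_{k_0}^{1+2/\alpha}$. By \eqref{eq:min} and \eqref{eq:geom},
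\[
\sum_km_k\le C\big(2^{qk_0}/n\big)^{\frac\alpha{2+\alpha}}+C\sum_{k>k_0}w_k\le Cw_{k_0}.
\]
For the excess risk we distinguish three cases.
\begin{itemize}
\item If $q<1$, use the third bound on $I_k$ for $k\le k_0$. Use the second for $k>k_0$, where $J/k\le C$. Then
\[
\sum_kI_k\le C\big(2^{qk_0}/n\big)^{\frac{1+\alpha}{2+\alpha}}+C\sqrt{2^{-(1-q)k_0}/n}\le Cw_{k_0}^{1+1/\alpha}\le C\varphi_\nu .
\]
\item If $q>1$, let $k_1=\lceil J/(1+q)\rceil$. Use the second bound for $k\le k_1$ and the first for $k>k_1$. Then
\[
\sum_kI_k\le C\sqrt{2^{(q-1)k_1}/n}+Cw_{k_1}\le Cn^{-1/(1+q)}.
\]
\item If $q=1$, the second bound gives $\sum_kI_k\le C\sum_{k\le J}\sqrt{J/(kn)}\le CJ/\sqrt n$.
\end{itemize}
Together with \eqref{eq:sum}, this proves Theorem \ref{th:ext}.

\emph{Theorem \ref{th:adapt}.} Take the dictionary of Lemma \ref{lem:dict}. The first part follows from Proposition \ref{prop:radius} and Theorem \ref{th:ext}.

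For the second part, put $T=(\log n)^{1/\beta}$. There are at most $\log_2T$ scales with $w_k\ge1/T$. At these scales $b_k=Ce^{-cw_kT}$ and $V_k\le CJT^\rho/\sqrt n\le Cn^{-1/3}$. By \eqref{eq:layer},
\[
\sum_kI_k\le C\sum_{w_k\ge1/T}\big(w_ke^{-cw_kT}+n^{-1/6}\big)+C\sum_{w_k<1/T}w_k\le\frac CT .
\]
If $\alpha=\infty$, then $d_\Delta\le d_\nu/t_0$ and we are done. If $\alpha<\infty$, then \eqref{eq:layer} and \eqref{eq:margin} give $m_k\le C(b_k^\alpha+V_k^{\alpha/(2+\alpha)})$. This is at most $CT^{-2}$ when $w_k\ge C_3\log T/T$ and $C_3$ is large. At the remaining scales we use $m_k\le Cw_k$. Altogether $\sum_km_k\le C\log T/T$.\qed

\section{Appendix}\label{sec:app}

The first lemma is a form of the inequality of \citet{C12}.

\begin{lemma}\label{lem:catoni}
Let $W_1,\dots,W_n$ be i.i.d.\ with $\E W_1^2\le\sigma^2$. Let $t>0$ and $\mu=\sqrt{2t/n}/\sigma$. With probability at least $1-2e^{-t}$,
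\[
\Big|\frac1{n\mu}\sum_{i=1}^n\Lambda(\mu W_i)-\E W_1\Big|\le\sigma\sqrt{2t/n}.
\]
\end{lemma}
\begin{proof}
We have $e^{\Lambda(x)}\le1+x+x^2/2$ for all $x$, because $(1+x+x^2/2)(1-x+x^2/2)\ge1$. Hence $\E\exp\sum_i\Lambda(\mu W_i)\le\exp(n\mu\E W_1+n\mu^2\sigma^2/2)$. By Markov's inequality, the upper deviation exceeds $\mu\sigma^2/2+t/(n\mu)=\sigma\sqrt{2t/n}$ with probability at most $e^{-t}$. Since $\Lambda$ is odd, the same holds for the lower deviation.
\end{proof}

\begin{lemma}\label{lem:dict}
Given countably many chains, there is a dictionary with the following property. If a member $\cG$ of one of the chains satisfies property 2 of \textbf{BA}$(\rho)$, then $\ell_k(G)\le H'2^{\rho k}$ for all $G\in\cG$ and $k\ge1$, with $H'$ depending on $\cG$.
\end{lemma}
\begin{proof}
Number the chains by $i\ge1$. Call a family $k$-separated if its mutual $\delta$-distances exceed $w_k$. For integers $k,m\ge1$, let $\mathcal U_{i,k,m}$ be the union of those members of the $i$-th chain that contain no $k$-separated family of more than $e^m$ sets. Every finite subset of this union lies in one of these members. So a maximal $k$-separated family in $\mathcal U_{i,k,m}$ has at most $e^m$ elements, and it is a $w_k$-net of $\mathcal U_{i,k,m}$.

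Put its elements in $\cD$ with code length $2m+i+k$, keeping the shortest length in case of repetition. Then $\sum_Ue^{-\ell(U)}\le\sum_{i,k,m}e^{-m-i-k}\le1$. If $\cG$ belongs to the $i$-th chain and satisfies property 2, then $\cG\subset\mathcal U_{i,k,m}$ for $m=\lceil H2^{\rho(k+1)}\rceil$. Hence $\ell_k(G)\le2m+i+k\le H'2^{\rho k}$.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $|u|\le1$ and let $u$ vanish outside $S\subset K$. Let $M\ge1$ be an integer at least as large as the noise exponents.
\begin{enumerate}
\item Under \textbf{NA}$(\beta)$, $\|\mathsf D_\xi^Mu\|_*^2\le Cs^{2\beta}\vol(S)$ whenever $|\xi|\le s\le1$.
\item Under \textbf{NA}$_\otimes(\beta_1,\dots,\beta_d)$, $\|\mathsf D_{s_1\mathbf e_1}^M\cdots\mathsf D_{s_d\mathbf e_d}^Mu\|_*^2\le C\vol(S)\prod_vs_v^{2\beta_v}$ whenever $0<s_v\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case the Fourier transform is $F\,\cF u$, with $F(\omega)=(1-e^{i\xi\cdot\omega})^M$. Let $y=\min\{1,s(1+|\omega|)\}$, so that $s\le y\le1$ and $|1-e^{i\xi\cdot\omega}|\le Cy$. Each differentiation of $F$ removes at most one factor $1-e^{i\xi\cdot\omega}$ and adds a factor of modulus at most $Cs$. Hence
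\[
|\partial^eF(\omega)|\le Cy^M\le Cs^\beta(1+|\omega|)^\beta .
\]
By Leibniz's rule, $|\partial^e(F\phi)|\le Cs^\beta$ for all $e\in\{0,1\}^d$. Also $\|\partial^e\cF u\|_2^2=(2\pi)^d\|x^eu\|_2^2\le C\vol(S)$. A second application of Leibniz's rule gives the claim.

In the second case $F(\omega)=\prod_v(1-e^{is_v\omega_v})^M$. The same bound in each coordinate gives $|\partial^eF(\omega)|\le C\prod_vs_v^{\beta_v}(1+|\omega_v|)^{\beta_v}$, and we conclude as before.
\end{proof}

\begin{lemma}\label{lem:examples}
The examples listed after \textbf{BA}$(\rho)$ satisfy that assumption.
\end{lemma}
\begin{proof}
If $b$ is Lipschitz, the boundary of $G_b$ lies in the union of $\partial K$ and a Lipschitz graph. This gives property 1. Moving points vertically shows that $\delta(G_b,G_{b'})\le\|b-b'\|_\infty$, and $d_\Delta(G_b,G_{b'})=\|b-b'\|_1$. For every $\gamma>0$, H\"older balls on $[0,1]^{d-1}$ have sup-norm entropy at most $Cr^{-(d-1)/\gamma}$ \citep{KT59}. The family built in Section \ref{sec:proofholder} gives the matching lower bound for $d_\Delta$.

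If $G$ is a convex body, then $\partial_rG\cap\cB(x,R)\subset\partial_r(G\cap\cB(x,3R))$, and property 1 follows from Steiner's formula. Let $G,G'$ be convex bodies at Hausdorff distance $r$. If $\cB(x,r)\subset G'$, then $x+\cB(0,r)\subset G+\cB(0,r)$, so $x\in G$ by convexity. Hence $\delta(G,G')=r$. The entropy of the convex bodies in $K$ is of order $r^{-(d-1)/2}$ both for the Hausdorff distance and for $d_\Delta$ \citep{D74,B76}.
\end{proof}

\begin{lemma}\label{lem:unknown}
The tests of Example 3 satisfy \textbf{CC}$(0,Cw_k^{-2\beta})$.
\end{lemma}
\begin{proof}
By Markov's inequality, $\hat\phi$ is $dn^2$-Lipschitz with probability at least $1-C/n^2$. Hoeffding's inequality on a grid of mesh $n^{-3}$ then gives $\sup_{|\omega|\le n^2}|\hat\phi(\omega)-\phi(\omega)|\le e_n$ with probability at least $1-C/n$. We condition on an error sample with this property.

Since $\cF(\tilde h-\psi_\Omega)=(\phi-\hat\phi)(-\,\cdot)\,\cF h$, we have $\|\tilde h-\psi\|_2\le e_n\|h\|_2+\|\psi-\psi_\Omega\|_2$. As $\|\nu\|_2^2\le2B$, the new first term of the radius bounds $|\int(\tilde h-\psi)\nu|$. The first condition now follows as in Proposition \ref{prop:radius}.

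Take $N=\lceil\beta\rceil+1$, and define $h_0$ by $\cF h_0=\cF\psi/\phi(-\,\cdot)$. Then $\|h_0\|_2^2\le Cw_k^{-2\beta}\vol(A)$. On $\Omega$ we have $|\phi|\le\frac32|\hat\phi|$, so $\|h\|_2\le\frac32\|h_0\|_2$. On $\cB(0,n^2)\setminus\Omega$ we have $|\phi|\le3e_n$. Outside $\cB(0,n^2)$, \eqref{eq:chi} gives $|\cF\chi_{k,N}|\le C/n$. Therefore
\[
\|\psi-\psi_\Omega\|_2\le3e_n\|h_0\|_2+C\sqrt{\vol(A)}/n .
\]
Since $e_n\le C\sqrt{\ell_\psi/n}$, the second condition follows.
\end{proof}

\end{document}
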